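\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Ther}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\pran}[1]{\left( #1 \right)}
\newcommand{\prob}[1]{\mathbb{P}\left\{ #1 \right\}}
\newcommand{\Exp}[1]{\mathbf{E}\left[\, #1 \,\right]}
\newcommand{\Expt}[1]{\mathbf{E}_t\left[\, #1 \,\right]}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title{Two-way Linear Probing with a Single Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textsc{Abstract.} We give a short, self-contained proof of the theorem of Dalal, Devroye
and Malalla that two-way linear probing with blocks has worst-case search time $O(\log \log n)$,
with high probability, in a table of size $n$ and constant load factor. The proof covers both of
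their algorithms, with the original block sizes and time bounds. Its probabilistic part consists of
one potential function and one use of Markov's inequality. The same potential shows that algorithm
\textsc{WalkFirst} works at every load factor below one, as they conjectured.

\bigskip

\noindent \textsc{Categories and Subject Descriptors:} E.2 (hash-table representations); F.2.2
(sorting and searching)

\bigskip

\noindent \textsc{General Terms:} Algorithms, Theory

\bigskip

\noindent \textsc{Additional Keywords and Phrases:} Linear probing, maximum cluster size, balls and
bins, power of two choices, potential function.

\section{Introduction}

Linear probing stores a key by choosing a random cell in a circular table of $n$ cells and walking
to the right until it meets an empty cell. In \emph{two-way linear probing}, a key has two
independent and uniformly distributed \emph{initial cells}. The walks from these cells end at two
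empty \emph{terminal cells}, one of which receives the key. A search follows both walks. Its cost
is therefore governed by the \emph{clusters}, the maximal runs of occupied cells.

Dalal, Devroye and Malalla \cite{DDM} cut the table into blocks of $\beta$ consecutive cells, and
analyzed two rules for choosing between the walks.
\begin{enumerate}
  \item[A.] \textsc{WalkFirst} compares the blocks where the two walks end, and prefers the one
  that holds fewer keys.
  \item[B.] \textsc{DecideFirst} compares the blocks where the two walks begin, and prefers the one
  from which fewer keys have set out.
\end{enumerate}
Their main result is that for suitable $\beta = \Theta(\log\log n)$, after $\floor{\alpha n}$
insertions, every search takes $O(\log\log n)$ probes, with high probability (w.h.p.). They proved
this for rule B when $\alpha<1$, and for rule A when $\alpha<1/2$ \cite[Theorems 9 and 10]{DDM}.
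We derive both statements from one elementary calculation.

\subsection{History and Motivation}

\subsubsection*{Linear Probing}

With a single walk, the largest cluster has order $\log n$ \cite{Pittel}. The two-way schemes go
back to Malalla's thesis \cite{Malalla}, and no rule for choosing between two walks can beat the
order $\log\log n$ \cite[Theorem 5]{DDM}. Azarmehr, Bender, Kuszmaul and Silver \cite{ABKS} have
recently studied a different question about two-choice linear probing, the expected cost of an
operation in a nearly full table.

The two upper bounds in \cite{DDM} have separate proofs. The one for \textsc{DecideFirst} quotes
the theorem of Berenbrink, Czumaj, Steger and V\"ocking \cite{BCSV} on heavily loaded bins, which
rests on Markov chain mixing and computer-aided estimates. That theorem does not apply to
\textsc{WalkFirst}, whose terminal cells are not uniform and depend on the past. There the proof
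enumerates three-colored witness trees, bounds the probability of each, shows that small trees
contain repeated keys, and controls the leaves by a tail estimate for clusters.

\subsubsection*{Proofs of the Power of Two Choices}

Suppose that $m$ balls are placed in $s$ bins, each in the less loaded of two uniformly chosen
bins. The maximum load is then $m/s+\log_2\log s+O(1)$, w.h.p.\ \cite{ABKU,BCSV}. Azar, Broder,
Karlin and Upfal \cite{ABKU} proved this for $m=s$ by \emph{layered induction}, using the fact that
the fraction of bins above a level is roughly squared when the level is raised by one. That method
needs a base case, a tail bound at each level on the event that the previous level behaved, and a
closing argument for the top levels. Other proofs use random graphs \cite{KLM} or witness trees
\cite{Vocking}. Nonuniform choices are treated in \cite{BCM,Malalla,Wieder}.

The work closest to ours uses potential functions. Peres, Talwar and Wieder \cite{PTW} bounded the
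excess over the average load by $O(\log s)$ with an exponential potential. Talwar and Wieder
\cite{TW} took that potential as the base case of a layered induction, and so obtained a much
simpler proof of a slightly weaker form of the result in \cite{BCSV}. Los and Sauerwald
\cite{LS1,LS2} run an induction over a whole family of super-exponential potentials.

\subsection{Our Contribution}

We charge a bin of load $k$ an amount $f(k)$, where
\[ f(k+1)-f(k) = \epsilon f(k) + f(k)^2 . \]
If a ball is offered bins of charges $x$ and $y$, then the total charge grows by
\[ \epsilon \min(x,y) + \min(x,y)^2 \;\leq\; \epsilon x + xy . \]
Since the two choices are independent, the expectation of the right-hand side is bounded in terms
of the total charge itself. So a small total is likely to stay small. On the other hand, $f$
eventually grows doubly exponentially, so a small total rules out a high load.

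The linear term is the usual exponential potential, and the quadratic term expresses the squaring
phenomenon of \cite{ABKU}. We are not aware of an earlier proof that puts the two into one
recursion. Doing so removes the witness trees, the induction over levels, the separate base case
and the Chernoff bounds.

Two deterministic observations connect this calculation to hashing: a bound on the number of cells
whose walks end in a given block, and a count of the keys in a run of full blocks. Both are due to
\cite{DDM}, and we prove them again where they are needed. None of the cited theorems is used in
our proofs.

\subsubsection*{Paper Scope}

Section \ref{potSec} contains the calculation, and Section \ref{blockSec} deduces the two theorems
of \cite{DDM} from it. Section \ref{allSec} and the appendix are a supplement, in which the
restriction $\alpha<1/2$ is removed.

The model is that of \cite{DDM}. The load factor $\alpha\in(0,1)$ is constant, $m=\floor{\alpha n}$
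keys arrive one at a time, all initial cells are independent and uniform, and a stored key never
moves. The number of blocks $s=n/\beta$ is taken to be an integer, and blocks are numbered
cyclically. The time of an operation is its number of probes. We write $\log$ for the natural
logarithm, and w.h.p.\ means with probability tending to one as $n\to\infty$. Finally,
$\mathbf{E}_t$ denotes expectation given the history of the first $t$ insertions.

\section{A Potential for the Multiple-choice Paradigm}\label{potSec}

We place $m$ balls, one at a time, into $s\geq2$ initially empty bins. Each ball is offered two
bins, possibly equal, and joins one of smaller load. Ties may be broken in any way. The
distribution of the offers may depend on the past, and we restrict it only while no bin is
overloaded.

\begin{Ther}\label{potTher}
Let $\epsilon\in(0,1)$, $p\geq 1/s$, and
\[ h \geq (1+\epsilon)^3 pm + \log_2\log s + 3 . \]
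Suppose that whenever all loads are less than $h$, the two bins offered to the next ball are
independent given the past, and each of them equals any fixed bin with conditional probability at
most $p$. Then
\[ \prob{\text{some load reaches } h} \leq ps\,\epsilon^{-2}\, e^{-\epsilon^2 pm} . \]
\end{Ther}

\begin{proof}
Put $\xi=\ceil{(1+\epsilon)^3pm}$, and define the increasing sequence
\begin{equation}\label{fdef}
  f(0)=(1+\epsilon)^{-\xi}, \qquad f(k+1)=(1+\epsilon)f(k)+f(k)^2 .
\end{equation}
The linear term gives $f(\xi)\geq1$. Hence $f(\xi+1)\geq2$, and the quadratic term gives
$f(\xi+1+j)\geq 2^{2^j}$ for $j \geq 0$. In particular,
\begin{equation}\label{fbig}
  f(k)\geq s \qquad\text{for all integers } k\geq \xi+\log_2\log s+2 .
\end{equation}
Let $L_i=L_i(t)$ be the load of bin $i$ after $t$ balls, and let
\[ \Phi_t = p\sum_{i=1}^s f(L_i) . \]
If $\Phi_t<\epsilon^2$, then all loads are less than $h$, since by \eqref{fbig} a load of $h$ or
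more would contribute at least $ps\geq1$. Let $\tau$ be the first time $t$ at which
$\Phi_t\geq\epsilon^2$ or $t=m$. If $\Phi_\tau<\epsilon^2$, then $\tau=m$ and no load reaches $h$.
So it is enough to bound $\prob{\Phi_\tau\geq\epsilon^2}$.

Suppose that $t<\tau$. The next ball is offered bins $X$ and $Y$, and joins a bin of load
$K=\min(L_X,L_Y)$. Thus
\begin{equation}\label{step}
  \Phi_{t+1}-\Phi_t = p\pran{\epsilon f(K)+f(K)^2}
     \leq p\,\bigl(\epsilon f(L_X)+f(L_X)f(L_Y)\bigr) .
\end{equation}
Given the past, $f(L_X)$ and $f(L_Y)$ are independent, and each has mean at most
$p\sum_i f(L_i)=\Phi_t<\epsilon^2$. Therefore
\[ \Expt{\Phi_{t+1}} \leq \Phi_t+p\pran{\epsilon\Phi_t+\Phi_t^2}
     \leq e^{\epsilon(1+\epsilon)p}\,\Phi_t . \]
The stopped sequence $\Phi_{\min(t,\tau)}$ does not change after $\tau$, so its mean grows by a
factor of at most $e^{\epsilon(1+\epsilon)p}$ in each of the $m$ steps. As
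$\log(1+\epsilon)\geq\epsilon/(1+\epsilon)$, we obtain
\[ \Exp{\Phi_\tau} \leq ps\,(1+\epsilon)^{-\xi}\,e^{\epsilon(1+\epsilon)pm}
   \leq ps\,e^{-\epsilon(1+\epsilon)^2pm+\epsilon(1+\epsilon)pm}
   \leq ps\,e^{-\epsilon^2pm} . \]
Markov's inequality finishes the proof.
\end{proof}

\section{Hashing with Blocks}\label{blockSec}

In both applications, the balls are the keys and the bins are the $s=n/\beta$ blocks. Clusters
never shrink, so a bound on the length of all walks in the final table also holds at every earlier
time.

\subsection{Pre-linear Probing: algorithm \textsc{DecideFirst}}

The \emph{weight} of a block is the number of keys that were inserted by a walk starting in it.
Algorithm \textsc{DecideFirst} selects the initial cell whose block has the smaller weight, walks
from there, and stores the key in the first empty cell. An insertion thus takes one walk, and a
search at most two. The following is Theorem 9 of \cite{DDM}, where it is stated for one suitable
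constant $\eta$. It holds for any tie-breaking rule.

\begin{Ther}\label{decideTher}
Let $\alpha\in(0,1)$ and $\eta>0$ be constants, and let
\[ \beta = \ceil{\frac{1+\sqrt{2-\alpha}}{\sqrt{2-\alpha}\,(1-\alpha)}\,(\log_2\log n+\eta)} . \]
Then, w.h.p., every search in the table built by \textsc{DecideFirst} takes at most
$12(1-\alpha)^{-2}(\log_2\log n+\eta)$ probes, and every insertion takes at most half as many.
\end{Ther}

\begin{proof}
Write $\ell=\log_2\log n$ and $r=\sqrt{2-\alpha}$. Apply Theorem \ref{potTher} to the weights, with
$p=1/s$ and $\epsilon=\ell^{-1/3}$. Here $pm\sim\alpha\beta=\Theta(\ell)$, so the failure
probability is at most $\ell^{2/3}e^{-\Omega(\ell^{1/3})}=o(1)$. Hence, w.h.p., all weights are
less than
\[ h=(1+\epsilon)^3\alpha\beta+\ell+3=\alpha\beta+\ell+o(\ell) . \]
Since $(1-\alpha)\beta\sim(1+1/r)\ell$, we have $\beta-h\sim\ell/r$.

Take a longest run of consecutive full blocks in the final table, and let $M\geq0$ be its length.
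The block before the run has an empty cell, which no walk has passed. The $M\beta$ keys in the run
have therefore set out from the run or from that block. So $M\beta\leq(M+1)h$, that is,
\[ M+1\leq\frac{\beta}{\beta-h}=\frac{1+r}{1-\alpha}+o(1) . \]
All blocks met by a walk are full, except possibly the first and the last. Using $2-\alpha=r^2$, we
see that a walk takes at most
\[ (M+2)\beta \leq (1+o(1))\,\frac{r+r^2}{1-\alpha}\cdot\frac{1+r}{r(1-\alpha)}\,\ell
     = (1+o(1))\,\frac{(1+r)^2}{(1-\alpha)^2}\,\ell \]
probes. The theorem follows because $(1+r)^2<(1+\sqrt2)^2<6$.
\end{proof}

\subsection{Post-linear Probing: algorithm \textsc{WalkFirst}}

The \emph{load} of a block is the number of keys stored in it. Algorithm \textsc{WalkFirst}
completes both walks, and stores the key in the terminal cell whose block has the smaller load. The
next statement contains Theorem 10 of \cite{DDM}, which asserts that w.h.p.\ no block is full,
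searches take at most $4\beta-2$ probes, and insertions at most $4\beta-4$. Again, any tie-breaking
rule is allowed.

\begin{Ther}\label{walkTher}
Let $\alpha\in(0,1/2)$ and $\delta\in(2\alpha,1)$ be constants, and let
\begin{equation}\label{betadef}
  \beta=\ceil{\frac{\log_2\log n+8}{1-\delta}} .
\end{equation}
Then, w.h.p., \textsc{WalkFirst} leaves at least two empty cells in every block, and every search
or insertion takes at most $4\beta-6$ probes.
\end{Ther}

\begin{proof}
Given the past, the two terminal cells of a key are independent. While no block is full, a walk
that ends in block $i$ must start in block $i$ or block $i-1$, which has probability at most
$p=2/s$. Fix $\epsilon\in(0,1)$ with $2\alpha(1+\epsilon)^3\leq\delta$. Since $pm\leq2\alpha\beta$,
\[ \beta-1 \geq \delta\beta+\log_2\log n+7 \geq (1+\epsilon)^3pm+\log_2\log s+3 . \]
So Theorem \ref{potTher} applies with $h=\beta-1$. As $ps=2$ and $pm\to\infty$, all loads are at
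most $\beta-2$, w.h.p. A cluster then meets at most two blocks and has at most $2\beta-4$ cells,
and each of the two walks takes at most $2\beta-3$ probes.
\end{proof}

\begin{Rem}
The failure probability in Theorem \ref{walkTher} is $e^{-\Omega(\beta)}=(\log n)^{-\Omega(1)}$.
The bound given by the proof in \cite{DDM} is $O(1/\log\log n)$.
\end{Rem}

\section{Beyond the Half-full Table}\label{allSec}

On the basis of simulations, Dalal, Devroye and Malalla conjectured that their theorem on
\textsc{WalkFirst} extends to all $\alpha<1$. In our proof, the restriction comes from the factor
$2$ in $p=2/s$. That factor is harmless in the quadratic term of \eqref{step}. In the linear term
it can be avoided, because few walks cross a block boundary. In this section ties are broken at
random, as in \cite{DDM}: a fair coin selects one of the two walks.

\begin{Ther}\label{allTher}
Let $0<\alpha<\delta<1$ be constants, and define $\beta$ by \eqref{betadef}. Then the conclusion of
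Theorem \ref{walkTher} holds.
\end{Ther}

The \emph{tail} of a block is the longest run of occupied cells inside the block that ends at its
last cell; it is empty if that cell is empty. A walk leaves its first block exactly when it starts
in a tail. Let $R_i$ be the length of the tail of block $i$ at the last time $t\leq m$ at which the
load of this block is less than $\delta\beta$. The following lemma is proved in the appendix.

\begin{Lem}\label{tailLem}
There is a constant $C=C(\delta)$ such that $\Exp{R_i}\leq C$ for every block $i$, when $n$ is
large enough.
\end{Lem}

\paragraph{Proof of Theorem \ref{allTher}.}
Since $\delta>\alpha$, we can fix $\epsilon\in(0,1)$ so small that
\[ \gamma := \delta\log(1+\epsilon)-\alpha(\epsilon+6\epsilon^2)>0 . \]
Define $f$ by \eqref{fdef} with $\xi=\ceil{\delta\beta}$, and put $\Phi_t=s^{-1}\sum_i f(L_i)$,
where $L_i$ is the load of block $i$ at time $t$. By \eqref{fbig} and \eqref{betadef}, all loads
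are at most $\beta-2$ whenever $\Phi_t<1$. Let $Q_t$ be the fraction of the $n$ cells that lie in
tails at time $t$. Let $\tau$ be the first time $t$ at which $\Phi_t\geq\epsilon^2$, or
$Q_t\geq\epsilon$, or $t=m$.

Suppose that $t<\tau$, and let $X$ and $Y$ be the blocks where the two walks of the next key end.
As before, $f(L_X)$ and $f(L_Y)$ are independent given the past, now with means at most $2\Phi_t$.
With $K=\min(L_X,L_Y)$, this gives $\Expt{f(K)^2}\leq4\Phi_t^2\leq4\epsilon^2\Phi_t$. Let $Z$ be
the block where the first walk starts, and let $T$ be the indicator that it starts in a tail. If
$T=0$, then $X=Z$. Hence
\[ f(K)\leq f(L_Z)+T f(L_Y) . \]
Given the past, $Z$ is uniform, and $T$ has mean $Q_t<\epsilon$ and is independent of $Y$. So
$\Expt{f(K)}\leq(1+2\epsilon)\Phi_t$, and
\[ \Expt{\Phi_{t+1}-\Phi_t}=\frac1s\,\Expt{\epsilon f(K)+f(K)^2}
     \leq\frac{\epsilon+6\epsilon^2}{s}\,\Phi_t . \]
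Iterating as in Theorem \ref{potTher}, with $m/s\leq\alpha\beta$, we get
$\Exp{\Phi_\tau}\leq e^{-\gamma\beta}$.

Since $f(\xi)\geq1$, at most a fraction $\Phi_\tau$ of the blocks have load at least $\delta\beta$
at time $\tau$. Any other block $i$ has a tail of length at most $R_i$, because tails never shrink.
By Lemma \ref{tailLem},
\[ \Exp{Q_\tau}\leq\Exp{\Phi_\tau}+\frac1n\sum_{i=1}^s\Exp{R_i}
     \leq e^{-\gamma\beta}+\frac{C}{\beta} . \]
Markov's inequality shows that $\Phi_\tau<\epsilon^2$ and $Q_\tau<\epsilon$ with probability
$1-O(1/\beta)$. In that case $\tau=m$, and all final loads are at most $\beta-2$. The time bounds
follow as in Theorem \ref{walkTher}. \hfill$\square$

\subsection*{Tradeoffs}

Theorem \ref{potTher} gives away a factor $(1+\epsilon)^3$ on the average load. This costs nothing
in Theorems \ref{decideTher} and \ref{walkTher}, but it means that we recover neither the additive
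$O(1)$ nor the polynomially small failure probability of \cite{BCSV}. Two side results of
\cite{DDM} inherit that additive constant and are not reproved here: Theorem 8, on a scheme that
probes only inside blocks, and the remark after Theorem 9, for which we have $o(\log\log n)$ in
place of $O(1)$.

The conjecture in \cite{DDM} also has a sharper form, which bounds the search time of
\textsc{WalkFirst} by $4(1-\alpha)^{-1}\log_2\log n+O(1)$. Theorem \ref{allTher} comes arbitrarily
close to the leading constant, but does not give the $O(1)$ term.

\section*{Appendix}

We prove Lemma \ref{tailLem}, which is needed only for Theorem \ref{allTher}. The argument adapts
the classical binomial estimate for a run of occupied cells, used also in \cite[Lemma 5]{DDM}, by
counting only the keys that the block actually receives.

\begin{proof}[Proof of Lemma \ref{tailLem}]
Take $n$ so large that $n-m>\beta$; then there is always an empty cell outside block $i$. Fix
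$1\leq j<\beta$, and let $J$ consist of the last $j$ cells of the block.

For one insertion, condition on the past, on the two blocks where the walks end, and on the coin.
These determine which walk is used. Suppose that it ends in block $i$. Its initial cell is then
uniform on the set of cells whose walks end in block $i$. If the tail of the block currently has
length $u<\beta$, this set contains the other $\beta-u$ cells of the block and no cell of its tail.
So the walk starts in $J$ with conditional probability at most
\[ \frac{\max(j-u,0)}{\beta-u}\leq\frac{j}{\beta} . \]
Let $I_k$ be the indicator that block $i$ receives a $k$-th key and that the walk used by this key
starts in $J$. Summing over the possible arrival times of that key, we get
$\prob{I_k=1\mid I_1,\ldots,I_{k-1}}\leq j/\beta$. Thus $N=\sum_{k\leq\delta\beta}I_k$ satisfies
\[ \Exp{\delta^{-N}}\leq\pran{1+\pran{\frac1\delta-1}\frac{j}{\beta}}^{\delta\beta}
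     \leq e^{(1-\delta)j} . \]
If $R_i=j$, then at the time that defines $R_i$, the set $J$ is full and the cell before it is
empty. The $j$ keys in $J$ have then all set out from $J$, and so $N\geq j$. By Markov's
inequality, $\prob{R_i=j}\leq c^j$, where $c=\delta e^{1-\delta}<1$. Since $R_i<\beta$ always, we
conclude that $\Exp{R_i}\leq\sum_{j\geq1}jc^j=c/(1-c)^2$.
\end{proof}

\end{document}
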